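\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sh}{share}
\DeclareMathOperator{\cds}{cds}

\begin{document}
\title{Secret sharing with low-degree reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A secret-sharing scheme has \emph{reconstruction degree $d$} if every authorised set obtains the secret as a polynomial of degree at most $d$ in its shares. In 2021, Beimel, Othman and Peter showed that, for almost all access structures on $n$ parties, such schemes need shares of size $2^{n/(d+1)-o(n)}$. Matching constructions were known only for $d\leq 2$.

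We prove that this bound is attained for every $d$ and over every finite field. We also show that the optimal message size of $k$-server conditional disclosure of secrets with inputs from $[N]$ and reconstruction degree $d$ is $N^{(k-1)/(d+1)+o(1)}$. For two servers, the best previous upper bound was $N^{\mathcal O(\log\log d/\log d)}$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a finite field $\F$. An \emph{access structure} on $n$ parties is a family $\Gamma$ of subsets of $[n]=\{1,\ldots,n\}$ which is closed under supersets. In a \emph{secret-sharing scheme} for $\Gamma$, a dealer with a secret $s\in\{0,1\}$ uses randomness to give each party a vector over $\F$, called its \emph{share}. The shares of every $A\in\Gamma$ must determine $s$, and the joint distribution of the shares of every $A\notin\Gamma$ must not depend on $s$. The scheme has \emph{reconstruction degree $d$} if for every $A\in\Gamma$ some polynomial of degree at most $d$ in the coordinates of the shares of $A$ is always equal to $s$. We write $\sh_d(\Gamma)$ for the least possible length of the longest share in such a scheme.

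A closely related notion is \emph{conditional disclosure of secrets} (\emph{CDS}), introduced by Gertner, Ishai, Kushilevitz and Malkin~\cite{GIKM}. Here $k$ servers know $s$ and a common random string, and the $i$-th server holds an input $x_i\in[N]$. Each server sends one vector over $\F$ to a referee, who knows the inputs but neither $s$ nor the random string. In a protocol for a predicate $f\colon[N]^k\to\{0,1\}$, the messages determine $s$ when $f(x_1,\ldots,x_k)=1$, and otherwise their distribution does not depend on $s$. The reconstruction degree is defined as before, with the polynomial allowed to depend on the inputs. We let $\cds_d(k,N)$ be the least $\lambda$ such that every $f$ has a protocol of reconstruction degree $d$ with messages of length at most $\lambda$.

It is not known whether general schemes need exponentially long shares, but for bounded reconstruction degree this can be proved. Building on~\cite{GKW,LVW17,LS}, Beimel, Othman and Peter~\cite{BOP} showed in 2021 that
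$$\cds_d(k,N)\geq N^{\frac{k-1}{d+1}-o(1)}\qquad\text{and}\qquad\sh_d(\Gamma)\geq 2^{\frac{n}{d+1}-o(n)},$$
the latter for almost all $\Gamma$. For $d=1$ both bounds are tight~\cite{GKW,BP,LVW18,BF}. They are also tight for $d=2$ over $\F_2$: Liu, Vaikuntanathan and Wee~\cite{LVW17} found a two-server protocol with messages of length $\mathcal O(N^{1/3})$ in 2017, and this was extended to more servers and to secret sharing in~\cite{BOP}.

For larger constant degrees the gap has been wide. In 2023, Beimel, Farr\`as and Lasri~\cite{BFL} used sparse matching vectors to prove that
$$\cds_d(2,N)\leq N^{\mathcal O(\log\log d/\log d)}.$$
To our knowledge, the correct exponent was not known for any $d\geq 3$, and cubic reconstruction was not known to be better than quadratic. Without a bound on the degree, two servers can manage with $2^{\mathcal O(\sqrt{\log N\log\log N})}$ bits~\cite{LVW17}, which Ball, Podolskii and Prior~\cite{BPP} very recently improved to $2^{\mathcal O((\log\log N)^2)}$. In both of these protocols the degree grows with $N$.

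In this note we determine the exponent for all degrees and all finite fields.

\begin{theorem}\label{thm:cds}
For every finite field $\F$, every $d\geq 1$ and every $k\geq 2$,
$$\cds_d(k,N)=N^{\frac{k-1}{d+1}+o(1)}.$$
\end{theorem}

\begin{theorem}\label{thm:share}
For every finite field $\F$ and every $d\geq 1$, almost all access structures $\Gamma$ on $n$ parties satisfy
$$\sh_d(\Gamma)=2^{\frac{n}{d+1}+o(n)}.$$
\end{theorem}

In particular, $\cds_3(2,N)=N^{1/4+o(1)}$, and each increase of the degree by one makes the shares of almost every access structure exponentially shorter.

One can restrict the dealer or the servers as well. Following Paskin-Cherniavsky and Radune~\cite{PR}, we speak of \emph{sharing degree $d$} if each coordinate of each share (or of each message, for fixed inputs) is a polynomial of degree at most $d$ in the secret and in independent uniformly random field elements.

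\begin{theorem}\label{thm:both}
If $d$ is a power of a prime $p$ and $\F=\F_p$, then the upper bounds in Theorems~\ref{thm:cds} and~\ref{thm:share} are attained with sharing degree and reconstruction degree both at most $d$.
\end{theorem}

Our contribution is the upper bounds, which are proved in Section~\ref{sec:upper}. The new ingredient is a polynomial identity (Corollary~\ref{cor:identity}). It gives a protocol whose referee evaluates a polynomial of large degree $q$ in so few variables that the servers can afford to send all monomials of degree about $q/d$. Section~\ref{sec:lower} contains, for completeness, a short proof of the known lower bounds.

Throughout, $\F$, $d$ and $k$ are fixed, and implicit constants may depend on them. ``Almost all'' refers to a proportion tending to $1$ as $n\to\infty$. Logarithms are binary, and $[x\in E]$ is $1$ if $x\in E$ and $0$ otherwise.

\section{Upper bounds}\label{sec:upper}
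Let $p$ be the characteristic of $\F$. A scheme over $\F_p$ is also a scheme over $\F$ with the same reconstruction degree, so in this section we work over $\F_p$. All our constructions will be correct and private for arbitrary secrets $s\in\F_p$.

\subsection{Antidifferences}
Let $C$ be a finite set and let $t\geq 1$. Take a variable $z_c$ for each $c\in C$ and a variable $R_w$ for each $w\subseteq C$ with $\lvert w\rvert\leq t$, including $w=\emptyset$. Write $z^w=\prod_{c\in w}z_c$. We call a polynomial $\Lambda(z,R)$ over $\F_p$ a \emph{$t$-antidifference for $C$} if
\begin{equation}\label{eq:anti}
\Lambda\bigl(z,(R_w+z^w)_w\bigr)=\Lambda(z,R)+z^C.
\end{equation}
A trivial example is $z^CR_\emptyset$. We need antidifferences whose degree in $z$ is small and whose degree in $R$ is only about $\lvert C\rvert/t$. The following example shows the kind of cancellation which makes this possible. For $t=1$ it is essentially the identity behind the quadratic protocol of~\cite{LVW17}.

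\begin{observation}
If $p=2$ and $C=\Z_{2t+1}$, then
$$\sum_{c\in C}z_c\,R_{\{c+1,\ldots,c+t\}}\,R_{\{c+t+1,\ldots,c+2t\}}$$
is a $t$-antidifference for $C$.
\end{observation}
\begin{proof}
Expand the left-hand side of~\eqref{eq:anti}. For each arc $w$ of length $t$ the term $z^{C\setminus w}R_w$ appears twice, and $z^C$ appears $2t+1$ times.
\end{proof}

For general $p$ we will make the mixed terms cancel in orbits of the group $G=\Z_p$. For the next lemma, let $C=[t]\times\{0,\ldots,p-1\}$ and take further variables $y^b_c$ for $b\in G$ and $c\in C$. Let $\sigma$ be the substitution $y^b_c\mapsto y^{b+1}_c$. Putting $y^*_c=z_c$, we associate with each map $\phi\colon C\to G\cup\{*\}$ the monomial $y^\phi=\prod_{c\in C}y^{\phi(c)}_c$. We call this monomial \emph{balanced} if $\lvert\phi^{-1}(b)\rvert\leq t$ for all $b\in G$ and $\lvert\phi^{-1}(*)\rvert\leq p(p-1)$. By ``setting $y^b=z$'' we mean substituting $z_c$ for $y^b_c$ for all $c$.

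\begin{lemma}\label{lem:cyclic}
There is an $\F_p$-linear combination $\nu$ of balanced monomials such that
\begin{enumerate}
\item\label{it:diag} $\nu$ becomes $z^C$ when we set $y^b=z$ for all $b\in G$, and
\item\label{it:inv} $\sigma\nu-\nu$ becomes $0$ when we set $y^b=z$ for any single $b\in G$.
\end{enumerate}
\end{lemma}

We start from a single monomial and correct it repeatedly. After each correction, every term of the error $\sigma\nu-\nu$ has a factor $y^b_c-z_c$ for one more value of $b$. The bookkeeping is modelled on chain-level proofs of the Borsuk--Ulam theorem for $\Z_p$, such as the one Ziegler~\cite{Zie} uses for Kneser hypergraphs.

\begin{proof}
\emph{Building blocks.} For $i\in[t]$ and $a\in G$ put $P^i_a=\prod_{e=0}^{p-1}y^{a+e}_{(i,e)}$. For $b\in G$, let $e\in\{0,\ldots,p-1\}$ satisfy $a+e=b$ and put
$$P^i_{a,b}=\Bigl(\prod_{e'<e}y^{a+e'}_{(i,e')}\Bigr)\bigl(y^b_{(i,e)}-z_{(i,e)}\bigr)\Bigl(\prod_{e'>e}z_{(i,e')}\Bigr).$$
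Then $\sigma P^i_a=P^i_{a+1}$ and $\sigma P^i_{a,b}=P^i_{a+1,b+1}$, and $P^i_{a,b}$ vanishes when we set $y^b=z$. By telescoping,
\begin{equation}\label{eq:tele}
P^i_a=\prod_{e=0}^{p-1}z_{(i,e)}+\sum_{b\in G}P^i_{a,b}.
\end{equation}

\emph{Two complexes.} For $S\subseteq[t]$, let $K_S$ be the space of functions $G^t\to\F_p$ whose sums along the $i$-th coordinate vanish for every $i\in S$. Put $K_j=\bigoplus_{\lvert S\rvert=j}K_S$. For $S=\{i_1<\cdots<i_j\}$, define $\partial\colon K_j\to K_{j-1}$ on $K_S$ as the sum of the inclusions $K_S\to K_{S\setminus\{i_l\}}$ with signs $(-1)^{l-1}$. This complex is the $t$-th tensor power of the two-term complex $L\hookrightarrow\F_p^G$, where $L$ is the hyperplane of functions with sum zero. By the K\"unneth formula it is exact at $K_j$ for all $j\geq1$, and $\partial K_1$ consists of all functions on $G^t$ with total sum zero.

Let $A^j$ be the space of alternating functions $G^j\to\F_p$, that is, antisymmetric functions which vanish on tuples with a repeated entry. Thus $A^0=\F_p$. Let $\delta\colon A^j\to A^{j+1}$ be the usual coboundary,
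$$(\delta\alpha)(b_1,\ldots,b_{j+1})=\sum_{l=1}^{j+1}(-1)^{l-1}\alpha(b_1,\ldots,b_{l-1},b_{l+1},\ldots,b_{j+1}),$$
so that $\delta^2=0$. Let $\sigma$ act on functions in $K_S$ and $A^j$ by subtracting $1$ from every argument, and diagonally on $K_i\otimes A^j$. On these tensor products the maps $\partial$, $\delta$ and $\sigma$ commute with each other.

Put $T=1+\sigma+\cdots+\sigma^{p-1}$, so that $T(\sigma-1)=0$. If $0<j<p$, then $G$ acts freely on its $j$-element subsets, and hence $A^j=\bigoplus_{a\in G}\sigma^aA'$ for some subspace $A'$. It follows that $(\partial K_j)\otimes A^j=\bigoplus_{a\in G}\sigma^a\bigl((\partial K_j)\otimes A'\bigr)$ is a free $\F_p[G]$-module, and therefore
\begin{equation}\label{eq:free}
\ker T=\operatorname{im}(\sigma-1)\quad\text{on }(\partial K_j)\otimes A^j\text{ for }0<j<p.
\end{equation}

\emph{A pairing.} For $S=\{i_1<\cdots<i_j\}$, $\kappa\in K_S$ and $\alpha\in A^j$, define the polynomial
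$$\langle\kappa\otimes\alpha\rangle=\sum_{a\in G^t}\sum_{b\in G^j}\kappa(a)\,\alpha(b)\prod_{l=1}^{j}P^{i_l}_{a_{i_l},b_l}\prod_{i\notin S}P^i_{a_i},$$
and extend $\langle\cdot\rangle$ linearly to $K_j\otimes A^j$. This map commutes with $\sigma$. Moreover,
\begin{equation}\label{eq:stokes}
\langle\partial W\rangle=\langle\delta W\rangle\quad\text{for all }W\in K_{j+1}\otimes A^j.
\end{equation}
Indeed, let $W=\kappa\otimes\alpha$ with $\kappa\in K_S$. In the term of $\langle\partial W\rangle$ which comes from removing $i_l$ from $S$, expand the factor $P^{i_l}_{a_{i_l}}$ by~\eqref{eq:tele}. The product of the $z$'s does not depend on $a_{i_l}$, so it contributes nothing, because $\kappa$ sums to zero along this coordinate. What remains is the $l$-th term of $\langle\kappa\otimes\delta\alpha\rangle$.

Every monomial in the image of $K_j\otimes A^j$ has the form $y^\phi$. The map $\phi$ takes each value $b\in G$ at most once on each of the $t$ sets $\{i\}\times\{0,\ldots,p-1\}$, and it takes the value $*$ on at most $j$ of these sets. So the monomial is balanced whenever $j<p$.

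\emph{The induction.} For $j=1,\ldots,p$ we construct a combination $\nu_j$ of balanced monomials satisfying condition~(\ref{it:diag}) of the lemma, and an element $Z_j\in K_j\otimes A^j$, such that
$$(\sigma-1)\nu_j=\langle Z_j\rangle,\qquad\delta Z_j=0,\qquad T\partial Z_j=0.$$
Let $\kappa_0\in K_0$ be the indicator function of $(0,\ldots,0)$, and choose $\kappa_1\in K_1$ with $\partial\kappa_1=(\sigma-1)\kappa_0$. Then $\nu_1=\langle\kappa_0\otimes1\rangle=\prod_iP^i_0$ and $Z_1=\kappa_1\otimes\delta1$ are as required, by~\eqref{eq:stokes} and because $\sigma$ fixes $\delta 1$.

Suppose that we have $\nu_j$ and $Z_j$ with $j<p$. By~\eqref{eq:free} there is $Y\in K_j\otimes A^j$ with $\partial Z_j=(\sigma-1)\partial Y$. By exactness there is $W\in K_{j+1}\otimes A^j$ with $\partial W=Z_j-(\sigma-1)Y$. Put
$$\nu_{j+1}=\nu_j-\langle Y\rangle\qquad\text{and}\qquad Z_{j+1}=\delta W.$$
The monomials of $\langle Y\rangle$ are balanced since $j<p$. Since $j\geq1$, the polynomial $\langle Y\rangle$ vanishes when we set $y^b=z$ for all $b$. By~\eqref{eq:stokes} we have $(\sigma-1)\nu_{j+1}=\langle\partial W\rangle=\langle Z_{j+1}\rangle$. Finally, $\delta Z_{j+1}=0$ and
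$$T\partial Z_{j+1}=\delta T\bigl(Z_j-(\sigma-1)Y\bigr)=T\delta Z_j=0.$$

Now take $\nu=\nu_p$. An alternating function on $G^p$ is supported on tuples which list all elements of $G$. Hence every term of $\langle Z_p\rangle$ has, for each $b\in G$, a factor of the form $P^i_{a,b}$. This gives condition~(\ref{it:inv}).
\end{proof}

\begin{corollary}\label{cor:identity}
Let $q\geq 1$ be a power of $p$, let $t\geq1$, and let $C$ be any set with $\lvert C\rvert\leq qt$. Then $C$ has a $t$-antidifference which is homogeneous of degree $q$ in $R$ and has degree at most $p(q-1)$ in $z$.
\end{corollary}
\begin{proof}
An antidifference for $C$ gives one for any $C'\subseteq C$: set $z_c=1$ for $c\notin C'$ and replace $R_w$ by $R_{w\cap C'}$. So it suffices to treat the case $\lvert C\rvert=qt$. For $q=1$ take $R_C$.

Let $q=p$ and let $\nu$ be given by Lemma~\ref{lem:cyclic}. For $J\subseteq G$ define a linear map $\Psi_J$ on the span of the balanced monomials by
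$$\Psi_J(y^\phi)=z^{\phi^{-1}(J\cup\{*\})}\prod_{b\in G\setminus J}R_{\phi^{-1}(b)},$$
and put $\Lambda=\Psi_\emptyset(\nu)$. This polynomial has the required degrees, and expanding the products gives
$$\Lambda\bigl(z,(R_w+z^w)_w\bigr)=\sum_{J\subseteq G}\Psi_J(\nu).$$
If $b\in J$, then $\Psi_J$ factors through setting $y^b=z$. Hence $\Psi_J(\sigma\nu)=\Psi_J(\nu)$ for all non-empty $J$. On the other hand, $\Psi_{J+1}(\sigma\nu)=\Psi_J(\nu)$ by definition. So $\Psi_J(\nu)$ is constant on each orbit of $G$ on its non-empty proper subsets. These orbits have size $p$, and so they contribute zero to the sum. The two remaining terms are $\Psi_\emptyset(\nu)=\Lambda$ and $\Psi_G(\nu)=z^C$.

For $q>p$ we use induction. Let $\Lambda'$ be a $(qt/p)$-antidifference for $C$ given by the case of degree $p$. For every $w\subseteq C$ with $\lvert w\rvert\leq qt/p$, let $\Lambda_w$ be a $t$-antidifference for $w$ given by the case of degree $q/p$. Put
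$$\Lambda(z,R)=\Lambda'\bigl(z,(\Lambda_w(z,R))_w\bigr).$$
The shift in~\eqref{eq:anti} increases each $\Lambda_w$ by $z^w$, and therefore increases $\Lambda$ by $z^C$. The degree in $R$ is $q$, and the degree in $z$ is at most $p(p-1)+p\cdot p(q/p-1)=p(q-1)$.
\end{proof}

\subsection{Conditional disclosure of secrets}
It is convenient to treat one universal predicate. In the \emph{index problem}, a server called Alice holds a table $D\colon\{0,1\}^n\to\{0,1\}$, each of $n$ further servers holds one bit of a string $x\in\{0,1\}^n$, and the secret is to be disclosed if and only if $D(x)=1$.

\begin{proposition}\label{prop:index}
The index problem has a CDS protocol over $\F_p$ with reconstruction degree $d$ and total message length at most $2^{n/(d+1)+\mathcal O(n^{2/3}\log n)}$. If $d$ is a power of $p$, then the sharing degree is at most $d$ as well.
\end{proposition}

As in~\cite{LVW17}, the secret will be hidden by shifting a random vector in a direction which depends on $x$. By a \emph{subcube} we mean a subset of $\{0,1\}^n$ defined by fixing some of the bits.

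\begin{proof}
We may assume that $n$ is large. If $d$ is a power of $p$, put $q=d$. Otherwise let $q$ be the power of $p$ with $n^{1/3}\leq q<pn^{1/3}$. Put
$$g=\lceil n^{1/3}\rceil,\qquad t=\Bigl\lfloor\frac{dn}{(d+1)qg}\Bigr\rfloor,\qquad m=qtg,\qquad h=\lceil q/d\rceil.$$
Write $x=(x',x'')$, where $x'$ consists of the first $m$ bits. Divide these $m$ positions into a set $C$ of $qt$ \emph{chunks} of length $g$, and let $\Lambda$ be given by Corollary~\ref{cor:identity}. Let $\mathcal W$ be the family of subcubes which fix at most $t$ chunks and nothing else. Let $\mathcal E$ be the family of subcubes which fix the last $n-m$ bits, at most $pq$ chunks, and nothing else. Put $u_x=([x\in E])_{E\in\mathcal W}$.

\emph{The referee's polynomial.} For $j\in\{0,1\}^m$ and $w\subseteq C$, let $E(j,w)$ be the subcube of strings which agree with $j$ on all chunks in $w$. For $r\in\F_p^{\mathcal W}$ define
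$$F_{D,x}(r)=\sum_{j\in\{0,1\}^m}D(j,x'')\,\Lambda\Bigl(\bigl([x\in E(j,\{c\})]\bigr)_{c\in C},\ \bigl(r_{E(j,w)}\bigr)_{\lvert w\rvert\leq t}\Bigr).$$
In the $j$-th summand the monomial $z^w$ takes the value $[x\in E(j,w)]$. In particular, $z^C$ is $1$ if $j=x'$ and $0$ otherwise. So~\eqref{eq:anti} gives $F_{D,x}(r+u_x)=F_{D,x}(r)+D(x)$ for all $r$, and by iterating,
\begin{equation}\label{eq:shift}
F_{D,x}(r+su_x)=F_{D,x}(r)+sD(x)\quad\text{for all }s\in\F_p.
\end{equation}
Each monomial of $\Lambda$ involves at most $pq$ of the variables $z_c$. Consequently,
\begin{equation}\label{eq:rank}
F_{D,x}(r)=\sum_{E\in\mathcal E}[x\in E]\,H_{D,E}(r)
\end{equation}
for some polynomials $H_{D,E}$ of degree at most $q$ which do not depend on $x$.

\emph{Two servers.} Suppose first that a single server, Bob, holds all of $x$. The common randomness consists of independent vectors $r\in\F_p^{\mathcal W}$ and $\mu,\tau\in\F_p^{\mathcal E}$, which are uniform subject to $\sum_E\tau_E=0$. For every $E\in\mathcal E$, Alice and Bob respectively send
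$$\alpha_E=H_{D,E}(r)+\mu_E\qquad\text{and}\qquad\beta_E=[x\in E]\,\mu_E+\tau_E.$$
Bob also computes $v=r+su_x$ and sends the values of all monomials of degree at most $h$ in the coordinates of $v$. By~\eqref{eq:rank} and~\eqref{eq:shift},
\begin{equation}\label{eq:decode}
F_{D,x}(v)-\sum_{E\in\mathcal E}[x\in E]\,\alpha_E+\sum_{E\in\mathcal E}\beta_E=F_{D,x}(v)-F_{D,x}(r)=sD(x).
\end{equation}
Every monomial of degree $q$ is a product of $d$ monomials of degree at most $h$. Thus the left-hand side of~\eqref{eq:decode} is a polynomial of degree at most $d$ in the messages, and it equals $s$ when $D(x)=1$.

Now let $D(x)=0$. For every $s$, the pair $(v,\alpha)$ is uniform. Given this pair, $\beta$ is uniform among the vectors whose sum makes the left-hand side of~\eqref{eq:decode} vanish. The rest of Bob's message is a function of $v$. So the distribution of the messages does not depend on $s$.

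\emph{One server for each bit.} Each symbol sent by Bob depends on $x$ only through its membership in at most $h$ fixed subcubes. The complement of a subcube splits into at most $n$ subcubes, according to the first violated bit. So for each symbol there is a fixed partition of $\{0,1\}^n$ into at most $(n+1)^h$ subcubes such that, on each part $E$, the symbol equals a value $\gamma_E$ determined by $s,r,\mu,\tau$ alone.

For every symbol and every part $E$, the servers use fresh common randomness to write $\gamma_E=\gamma_{E,1}+\cdots+\gamma_{E,n}$ uniformly at random. The $i$-th server sends $\gamma_{E,i}$ if its bit is consistent with $E$, and $0$ otherwise. For the part containing $x$, the referee receives all $n$ summands and recovers the symbol by adding them. For every other part at least one summand is missing, so the summands received are uniform and independent of everything else. Hence, given $x$, the new transcript can be sampled from the two-server transcript. Both privacy and the reconstruction degree are therefore preserved.

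The messages of these $n$ servers have degree at most $h$ in the secret and the randomness, and Alice's message has degree at most $q$. If $q=d$, the sharing degree is thus at most $d$.

\emph{Message length.} Since $\sum_{i\leq t}\binom{qt}{i}\leq(3q)^t$, we have $\lvert\mathcal W\rvert+1\leq(4q2^g)^t$. So Bob sends at most $(4q2^g)^{th}$ monomials. Also $\lvert\mathcal E\rvert\leq2^{n-m}(qt2^g+1)^{pq}$. For both choices of $q$ we have
$$qg,\ qt=\mathcal O(n^{2/3}),\qquad m=\frac{dn}{d+1}-\mathcal O(n^{2/3}),\qquad gth\leq\frac md+\mathcal O(n^{2/3}).$$
For the last estimate, note that $gth=m/d$ if $q=d$, and $gth\leq m/d+m/q$ otherwise. It follows that the number of monomials and $\lvert\mathcal E\rvert$ are both at most $2^{n/(d+1)+\mathcal O(n^{2/3}\log n)}$. Splitting Bob into $n$ servers multiplies the length by at most $n(n+1)^h=2^{\mathcal O(n^{1/3}\log n)}$.
\end{proof}

\subsection{Secret sharing}
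The passage from CDS protocols to secret sharing follows Beimel, Kushilevitz and Nissim~\cite{BKN}, Liu and Vaikuntanathan~\cite{LV}, and Beimel and Farr\`as~\cite{BF}. We give the details in order to check that the degrees are preserved.

We use two standard tools. First, Shamir's scheme~\cite{Sha} over an extension of $\F_p$ shares a field element among at most $n$ parties so that any $j$ of them recover it and fewer learn nothing. Its shares have length $\mathcal O(\log n)$, and both sharing and reconstruction are $\F_p$-linear. Second, schemes can be combined along a monotone formula~\cite{BL}. For a disjunction one shares $s$ independently in each scheme, and for a conjunction one shares random summands of $s$. The share lengths add up, and neither degree increases.

An access structure is a \emph{slice at level $j$} if it contains every set of size greater than $j$ and no set of size less than $j$.

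\begin{lemma}\label{lem:slice}
Let $1\leq j<n$. Every slice $\Gamma$ at level $j$ on $n$ parties has a scheme with shares of length at most $2^{n/(d+1)+\mathcal O(n^{2/3}\log n)}$ and with the degrees stated in Proposition~\ref{prop:index}.
\end{lemma}
\begin{proof}
Identify sets with their characteristic vectors, and put $D(A)=1$ if and only if $\lvert A\rvert=j$ and $A\in\Gamma$. The dealer samples the randomness of the protocol from Proposition~\ref{prop:index} and computes both possible messages $M_i(0)$ and $M_i(1)$ of the $i$-th server. Party $i$ receives $M_i(1)$ and Alice's message. Each $M_i(0)$ is shared with threshold $j$ among the parties other than $i$, and $s$ is shared with threshold $j+1$ among all parties.

Sets of size greater than $j$ recover $s$ linearly. A set $A$ of size $j$ recovers linearly the whole transcript on input $A$, so if $A\in\Gamma$ it obtains $s$ in degree $d$. If $A\notin\Gamma$, then $\lvert A\rvert\leq j$, and $A$ holds fewer than $j$ shares of $M_i(0)$ for each $i\in A$. The shares of $A$ can thus be sampled from the transcript on input $A$. As $D(A)=0$, their distribution does not depend on $s$.
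\end{proof}

We call an access structure on $n$ parties \emph{central} if it contains every set of size greater than $n/2+2$ and no set of size less than $n/2-2$.

\begin{corollary}\label{cor:central}
The conclusion of Lemma~\ref{lem:slice} holds for every central access structure $\Gamma$.
\end{corollary}
\begin{proof}
Let $n$ be large, and partition $[n]$ into at most $\lceil\sqrt n\rceil$ groups $B_i$ of size at most $\lceil\sqrt n\rceil$. A \emph{profile} is a sequence $\pi$ of integers $0\leq\pi_i\leq\lvert B_i\rvert$ whose sum is within $2$ of $n/2$. Given a profile $\pi$, a union $U$ of at most four groups and a set $Y\subseteq U$, let $\Gamma_{\pi,U,Y}$ be the following slice on $[n]\setminus U$. Its level is $\sum_{B_i\not\subseteq U}\pi_i$, and a set $A'$ of this size belongs to it if and only if $A'\cup Y\in\Gamma$.

We claim that a set $A$ with $\lvert A\rvert\leq n/2+2$ lies in $\Gamma$ if and only if there is a profile $\pi$ such that
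\begin{enumerate}
\item $\lvert A\cap B_i\rvert\geq\pi_i$ for all $i$, and
\item for all $U$ and $Y$, either $A$ meets $U\setminus Y$ or $A\setminus U\in\Gamma_{\pi,U,Y}$.
\end{enumerate}
If $A\in\Gamma$, take $\pi_i=\lvert A\cap B_i\rvert$. Then $\lvert A\setminus U\rvert$ is always the level of $\Gamma_{\pi,U,Y}$. If $A$ does not meet $U\setminus Y$, then $(A\setminus U)\cup Y$ contains $A$ and so lies in $\Gamma$.

Conversely, suppose that $\pi$ satisfies both conditions. At most four groups have $\lvert A\cap B_i\rvert>\pi_i$. Let $U$ be their union and put $Y=A\cap U$. The second condition gives $A\setminus U\in\Gamma_{\pi,U,Y}$, and $\lvert A\setminus U\rvert$ is exactly the level of this slice. Hence $A=(A\setminus U)\cup Y\in\Gamma$.

Together with the alternative $\lvert A\rvert>n/2+2$, this describes $\Gamma$ by a monotone formula with $2^{\mathcal O(\sqrt n\log n)}$ leaves, each of which is a threshold or a slice. It remains to apply Lemma~\ref{lem:slice} and combine the schemes.
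\end{proof}

Finally, we need the following part of Korshunov's description of a typical monotone Boolean function, which is used for the same purpose in~\cite{BF}.

\begin{theorem}[Korshunov, 1981~\cite{Kor}]\label{thm:kor}
Almost all access structures on $n$ parties are central.
\end{theorem}

\section{Lower bounds}\label{sec:lower}
The bounds in this section are due to Beimel, Othman and Peter~\cite{BOP}, and the sampling argument goes back to Larsen and Simkin~\cite{LS}. One lemma covers both settings.

Let $X$ be a finite set with $\lvert X\rvert\geq2$, and for each $x\in X$ fix a set $J_x\subseteq[L]$ of size at most $\ell$. We call $f\colon X\to\{0,1\}$ \emph{realisable} if there are distributions $\mathcal D_0,\mathcal D_1$ on $\F^L$ with the following two properties. If $f(x)=1$, then some polynomial of degree at most $d$ in the coordinates from $J_x$ equals $s$ on the support of $\mathcal D_s$, for both values of $s$. If $f(x)=0$, then $\mathcal D_0$ and $\mathcal D_1$ have the same projection to $J_x$.

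\begin{lemma}\label{lem:count}
There are at most $\lvert\F\rvert^{L(2\Delta+1)\lceil\log\lvert X\rvert\rceil}$ realisable functions, where $\Delta=(\ell+1)^d$.
\end{lemma}
\begin{proof}
Let $f$ be realisable. A \emph{test} consists of $2\Delta$ samples from $\mathcal D_0$ followed by one sample from $\mathcal D_1$, all independent. Given $x$, map each sample to the vector of values of all monomials of degree at most $d$ in the coordinates from $J_x$. These vectors lie in a space of dimension at most $\Delta$. We say that $x$ \emph{passes} if the last vector is not in the span of the others.

If $f(x)=1$, then $x$ always passes. If $f(x)=0$, then the $2\Delta+1$ vectors are independent and identically distributed. At most $\Delta$ of them can lie outside the span of the rest, so $x$ passes with probability less than $1/2$. By the union bound, there is a list of $\lceil\log\lvert X\rvert\rceil$ tests such that $f(x)=1$ precisely when $x$ passes all of them. This list determines $f$.
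\end{proof}

We can now put the two halves together.

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
For the upper bound, apply Proposition~\ref{prop:index} with $n=(k-1)\lceil\log N\rceil$. The first server acts as Alice with the table $f(x_1,\cdot)$, extended by zeros, and each other server acts for the bits of its own input.

For the lower bound, let $\lambda=\cds_d(k,N)$. Given a protocol, let $\mathcal D_s$ be the distribution of the list of the messages of all servers on all their inputs. This shows that all $2^{N^k}$ predicates are realisable with $X=[N]^k$, $L=kN\lambda$ and $\ell=k\lambda$. Lemma~\ref{lem:count} gives $N^k=\mathcal O(N\lambda^{d+1}\log N)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:share}]
The upper bound follows from Corollary~\ref{cor:central} and Theorem~\ref{thm:kor}. For the lower bound, put $\lambda=\lfloor 2^{n/(d+1)}/n^3\rfloor$. Every $\Gamma$ with $\sh_d(\Gamma)\leq\lambda$ is realisable with $\lvert X\rvert=2^n$ and $L=\ell=n\lambda$. By Lemma~\ref{lem:count} there are at most $2^{\mathcal O(2^n/n)}$ such access structures. This is a vanishing proportion, since there are $2^{\binom{n}{\lfloor n/2\rfloor}}$ slices at level $\lfloor n/2\rfloor$ alone.
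\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
The two upper bounds above come from Proposition~\ref{prop:index} and Corollary~\ref{cor:central}, both of which give sharing degree at most $d$ when $d$ is a power of $p$.
\end{proof}

\section{Further questions}

\subsection{Sharper bounds}
For $d\leq2$ and $\F=\F_2$, the two-server protocols of~\cite{GKW,LVW17} lose only a constant factor. We have not tried to optimise the error term in Proposition~\ref{prop:index}.

\begin{question}
Is $\cds_d(2,N)=\mathcal O(N^{1/(d+1)})$ for every $d$?
\end{question}

When $d$ is not a power of the characteristic, the degree of Alice's message in our protocol grows with $N$. If both degrees must be at most $d$ and we may choose the field, then Theorem~\ref{thm:both}, applied to the largest prime power $q\leq d$, gives the two-server exponent $1/(q+1)$. This is asymptotic to $1/(d+1)$ as $d\to\infty$, but it leaves a gap, first for $d=6$.

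\begin{question}
Does every two-server predicate have a protocol with messages of length $N^{1/7+o(1)}$ in which sharing and reconstruction both have degree $6$?
\end{question}

\subsection{Large fields and arbitrary access structures}
The cancellation in Corollary~\ref{cor:identity} takes place in degree at least $p$, so our construction needs the characteristic to be small compared with $n$.

\begin{question}
Does Theorem~\ref{thm:cds} remain true over $\F_p$ when $p>N$?
\end{question}

Theorem~\ref{thm:share} concerns typical access structures. For the worst ones, the exponents in the known upper bounds~\cite{BOP,BFL} do not tend to zero as $d$ grows.

\begin{problem}
Determine the exponential growth rate of $\max_\Gamma\sh_d(\Gamma)$, where the maximum is over all access structures on $n$ parties.
\end{problem}

\end{document}
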